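# A short proof of the Enomoto–Kashiwara conjectures for affine Hecke algebras of type B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varagnolo and Vasserot proved that the Enomoto–Kashiwara module has a crystal basis and a global basis, and that these describe the simple modules and branching rules of affine Hecke algebras of type B. We give a short proof of their theorem. Geometry enters once, through the decomposition theorem and a dimension count. The crystal basis then comes from an orthogonal projection.

## 1. Introduction

**Previous results.** Enomoto and Kashiwara [EK1] conjectured a type B analogue of Ariki's theorem. For highest weight zero, they constructed the crystal and global bases for $\mathfrak{gl}_\infty$ [EK2], and Enomoto [E] constructed them for general quivers. Varagnolo and Vasserot proved the full conjectures [VV, Theorem 10.19].

Later work generalizes single steps of that proof: the computation of the Ext-algebra [S] and the comparison with Hecke algebras [PW, AP]. Przeździecki [P] simplifies the construction of [EK2], but relies on [VV] for the link with modules. I know of no other complete proof.

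**What is new.** The theorem is due to [VV]; the contribution here is the proof. The proof in [VV] constructs induction, restriction and a crystal twice, on modules and on perverse sheaves, and compares the two constructions. We remove the second construction and shorten the other steps.

| Step in [VV] | Replacement |
|---|---|
| Functors on sheaves, Fourier transforms, the key estimate, comparison of crystals, and the crystal criterion of [EK2] (§10) | An orthogonal projection, giving a basis on which the Kashiwara operators act exactly (Proposition 5) |
| Fixed-point localization and convolution computations (§§3, 4, 9) | One dimension count, giving faithfulness, generation and the basis theorem together (Proposition 1) |
| Mackey filtrations, comparison of induction with coinduction, and a parity lemma (§8) | One formula for deleting a letter from a word, and unitriangularity (Section 4) |

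**Credit for ideas.** The algebras and varieties are those of [E, VV]. Deriving crystal properties from almost orthonormality is Lusztig's approach to quantum groups [L2]; see also [W]. The triangularity we use is that of dual perfect bases [KKKS]. Comparing graded dimensions follows Rouquier's treatment of KLR algebras [R]. Lemma 3 is the standard argument of [GV, KL], due in type B to Miemietz [M]. Section 6 uses the method of completed polynomial representations [L1, MS, AP].

No result of [VV] is used. The general facts we cite are stated where they are needed. Like [VV], we use the decomposition theorem, so the proof is not purely algebraic.

## 2. Definitions and the theorem

Let $\Bbbk$ be an algebraically closed field of characteristic zero. Put $\mathcal A=\mathbb Z[v^{\pm1}]$, and let $\mathcal A_0\subset\mathbb Q(v)$ be the ring of functions regular at $0$. Write $\bar v=v^{-1}$, $[n]=(v^n-v^{-n})/(v-v^{-1})$ and $f^{(n)}=f^n/[n]!$.

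Fix a set $I$ with a fixed-point-free involution $\theta$. Fix integers $h_{ij},\lambda_i\ge0$ with $h_{ii}=0$ and $h_{ij}=h_{\theta j,\theta i}$. Here $h_{ij}$ counts the arrows $i\to j$ of a quiver with involution. Put $i\cdot j=2\delta_{ij}-h_{ij}-h_{ji}$.

### 2.1. The algebra

Let $W=W_m$ be the group of signed permutations of $\{\pm1,\dots,\pm m\}$. It acts on $S=\Bbbk[x_1,\dots,x_m]$ and on words $\mathbf i=i_1\cdots i_m\in I^m$ by
$$wx_l=x_{w(l)},\qquad (w\mathbf i)_{w(l)}=i_l,\qquad\text{where } x_{-l}=-x_l,\quad i_{-l}=\theta i_l .$$
The root system $\Phi=\{x_k-x_l: k\ne\pm l\}\cup\{x_l\}$ has simple roots $\alpha_0=-x_1$ and $\alpha_k=x_k-x_{k+1}$ for $0<k<m$, with reflections $s_k$. Define
$$n_{\mathbf i}(x_k-x_l)=h_{i_k,i_l}-\delta_{i_k,i_l},\qquad n_{\mathbf i}(x_l)=\lambda_{i_l}.$$
This is well defined, and $n_{w\mathbf i}(w\alpha)=n_{\mathbf i}(\alpha)$. We have $n_{\mathbf i}(\alpha)=-1$ if the reflection in $\alpha$ fixes $\mathbf i$, and $n_{\mathbf i}(\alpha)\ge0$ otherwise.

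For a $W$-orbit $\nu\subset I^m$, let $\mathrm{Pol}=\bigoplus_{\mathbf i\in\nu}S1_{\mathbf i}$, with $w(a1_{\mathbf i})=w(a)1_{w\mathbf i}$. Let $Q$ be its total ring of fractions. By Dedekind's independence of characters, an element of $Q\rtimes W$ is determined by its action on $\mathrm{Pol}$. Put
$$c_\alpha=\sum_{\mathbf i}\alpha^{n_{\mathbf i}(\alpha)}1_{\mathbf i},\qquad \tau_k=c_{\alpha_k}s_k,\qquad \sigma_k=\tau_k-\alpha_k^{-1}\sum_{s_k\mathbf i=\mathbf i}1_{\mathbf i}.$$
If $s_k\mathbf i=\mathbf i$, then $\sigma_k$ acts on $S1_{\mathbf i}$ as the Demazure operator $\alpha_k^{-1}(s_k-1)$. Hence $\sigma_k$ preserves $\mathrm{Pol}$.

Let $R_\nu\subset Q\rtimes W$ be generated by $\mathrm{Pol}$ and the $\sigma_k$. Put $R_m=\bigoplus_\nu R_\nu$, with $R_0=\Bbbk$, and $R=\bigoplus_mR_m$. The appendix checks that $R_m$ is the algebra ${}^\theta\mathbf R_m$ presented in [VV]. Three properties follow directly from the definition.

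*Independence.* Let $\sigma_w$ be the product of the $\sigma_k$ along any chosen reduced word for $w$. It equals a unit of $Q$ times $w$, plus terms with shorter group elements. So the $\sigma_w$ are left linearly independent over $Q$.

*Grading.* Give each $x_l$ degree $2$, and put the vector $1_{\mathbf i}$ of the module $\mathrm{Pol}$ in degree $-\sum_{\alpha\in\Phi^+}n_{\mathbf i}(\alpha)$. Since $s_k$ permutes $\Phi^+\setminus\{\alpha_k\}$, the operator $1_{\mathbf i}\sigma_k$ has degree $n_{\mathbf i}(\alpha_k)+n_{\mathbf i}(-\alpha_k)$. This is $-i_k\cdot i_{k+1}$ for $k>0$, and $\lambda_{i_1}+\lambda_{\theta i_1}$ for $k=0$. Thus $R$ is graded. Summing along a reduced word gives
$$\deg(1_{\mathbf i}\sigma_w)=\sum_{\alpha\in\Phi^+\triangle\, w\Phi^+}n_{\mathbf i}(\alpha),\tag{1}$$
where $\triangle$ denotes symmetric difference.

*Anti-involution.* Let $g=\prod_{\alpha\in\Phi^+}c_\alpha$. The anti-automorphism $\omega(aw)=gw^{-1}ag^{-1}$ of $Q\rtimes W$ fixes $Q$ pointwise. It fixes $\tau_k$ because $g/c_{\alpha_k}$ is $s_k$-invariant. So it fixes every generator of $R_\nu$.

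### 2.2. Modules

All modules satisfy $M=\bigoplus_{\mathbf i}1_{\mathbf i}M$. Call a module *nilpotent* if it is finite-dimensional and the $x_l$ act nilpotently. Let $\mathcal B$ be the set of isomorphism classes of simple nilpotent $R$-modules.

For graded modules, put $(vM)_d=M_{d-1}$ and $\operatorname{gdim}M=\sum_d v^d\dim M_d$. We write $\operatorname{Hom}$ for homomorphisms of all degrees and $[M:L]_v$ for graded composition multiplicities.

Let $K=\bigoplus_\nu K_\nu$ be the Grothendieck group of finitely generated graded projective $R$-modules. Put $V=\mathbb Q(v)\otimes_{\mathcal A}K=\bigoplus_\nu V_\nu$. Write $P_{\mathbf i}=R1_{\mathbf i}$, and let $\phi$ be the class of $R_0$. Using $\omega$ to turn right modules into left modules, define $P^\sharp=\operatorname{Hom}_R(P,R)$ and $M^\flat=\operatorname{Hom}_\Bbbk(M,\Bbbk)$.

Let $1_{*i^n}$ be the sum of the $1_{\mathbf j}$ over words ending in $i^n$. Let $\mathrm{NH}_n$ be the nil-Hecke algebra, generated by $n$ variables and their Demazure operators. Acting on the first $m$ and last $n$ positions embeds $R_m\otimes\mathrm{NH}_n$ in $1_{*i^n}R_{m+n}1_{*i^n}$. For $R_m$-modules, define
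$$E_iM=1_{*i}M,\qquad F_iM=R_{m+1}1_{*i}\otimes_{R_m[x_{m+1}]}M,$$
$$e_iP=E_iP/x_mE_iP,\qquad f_iP=R_{m+1}1_{*i}\otimes_{R_m}P.$$
Here $E_iM$ and $e_iP$ are $R_{m-1}$-modules, and $x_{m+1}$ acts on $M$ by zero. For $\mathbf j\in\nu$, let $t_i$ act on $K_\nu$ by the scalar
$$v^{\lambda_i+\lambda_{\theta i}-\sum_{k=1}^m(i+\theta i)\cdot j_k}.$$

### 2.3. The Enomoto–Kashiwara module

The Enomoto–Kashiwara algebra is generated by $e_i$, $f_i$ and commuting invertible elements $t_i=t_{\theta i}$. Its relations are the quantum Serre relations for the $e_i$ and for the $f_i$, together with
$$\begin{gathered}t_ie_jt_i^{-1}=v^{(i+\theta i)\cdot j}e_j,\qquad t_if_jt_i^{-1}=v^{-(i+\theta i)\cdot j}f_j,\\ e_if_j=v^{-i\cdot j}f_je_i+\delta_{ij}+\delta_{\theta i,j}t_i.\end{gathered}\tag{2}$$
By [EK2, Proposition 2.11], it has an irreducible module $V_\theta$ generated by a vector $\phi$ with $e_i\phi=0$ and $t_i\phi=v^{\lambda_i+\lambda_{\theta i}}\phi$. This module has a nondegenerate symmetric form with $(\phi,\phi)=1$ for which $e_i$ and $f_i$ are adjoint.

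Whenever (2) holds and $e_i$ is locally nilpotent, each vector is uniquely a sum $\sum_n f_i^{(n)}u_n$ with $e_iu_n=0$. The Kashiwara operators $\tilde f_i$ and $\tilde e_i$ send this vector to $\sum_n f_i^{(n+1)}u_n$ and $\sum_{n\ge1}f_i^{(n-1)}u_n$.

### 2.4. Affine Hecke algebras

Fix $p,q_0,q_1\in\Bbbk^\times$ with $p^2\neq1$. Let $W$ act on $\Bbbk[X^{\pm1}]=\Bbbk[X_1^{\pm1},\dots,X_m^{\pm1}]$, with $X_{-l}=X_l^{-1}$. We use the standard realization of the affine Hecke algebra $H_m$ [L1, §§3, 5]. It is the subalgebra of $\Bbbk(X)\rtimes W$ generated by $\Bbbk[X^{\pm1}]$, $T_0=q_0+\gamma_0(s_0-1)$ and $T_k=p+\gamma_k(s_k-1)$ for $0<k<m$, where
$$\gamma_0=\frac{(X_1+q_0)(X_1-q_1)}{q_1(X_1^2-1)},\qquad \gamma_k=\frac{pX_k-p^{-1}X_{k+1}}{X_k-X_{k+1}}.$$
The products $T_w$ form a basis over $\Bbbk[X^{\pm1}]$. Type B is the case $q_0=q_1=q$. The general case is type C, treated in the appendix of [VV].

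Let $I\subset\Bbbk^\times\setminus\{\pm1\}$ be stable under inversion and multiplication by $p^{\pm2}$. The associated *Hecke data* are
$$\theta i=i^{-1},\qquad h_{ij}=\delta_{i,p^2j},\qquad \lambda_i=\delta_{i,-q_0}+\delta_{i,q_1}.$$
For an $H_m$-module $M$, let $E_iM$ be the generalized $i^{-1}$-eigenspace of $X_m$. Let $F_iM$ be the module induced from $H_m\otimes\Bbbk[X_{m+1}^{\pm1}]$, with $X_{m+1}$ acting on $M$ by $i^{-1}$.

### 2.5. Statement

**Theorem** (Varagnolo–Vasserot).

1. *Each $b\in\mathcal B$ has a unique graded lift $L_b$ with $L_b^\flat\cong L_b$. The projective covers $P_b$ form an $\mathcal A$-basis of $K$, and $P_b^\sharp\cong P_b$. The module $\tilde F_ib=\operatorname{top}F_ib$ is simple, and $\tilde E_ib=\operatorname{soc}E_ib$ is simple or zero.*

2. *The operators $e_i,f_i,t_i$ identify $V$ with $V_\theta$. The antilinear involution $\sharp$ fixes $\phi$ and commutes with the $f_i$. The vectors $f_{i_1}^{(n_1)}\cdots f_{i_r}^{(n_r)}\phi$ span $K$ over $\mathcal A$.*

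3. *The $\mathcal A_0$-span $\mathscr L$ of the vectors $\tilde f_{i_1}\cdots\tilde f_{i_r}\phi$ equals $\bigoplus_b\mathcal A_0P_b$. It is stable under $\tilde e_i$ and $\tilde f_i$. With $P_0=0$,*
$$\tilde e_iP_b\equiv P_{\tilde E_ib},\qquad \tilde f_iP_b\equiv P_{\tilde F_ib}\pmod{v\mathscr L}.$$

4. *The map $b\mapsto P_b+v\mathscr L$ is a bijection onto the set of classes of the vectors $\tilde f_{i_1}\cdots\tilde f_{i_r}\phi$. The vector $P_b$ is the unique $\sharp$-invariant element of $\mathbb Q\otimes_{\mathbb Z}K$ in its class.*

5. *We have*
$$f_iP_b=\sum_c[E_iL_c:L_b]_v\,P_c,\qquad e_iP_b=\sum_c[F_iL_c:L_b]_v\,P_c .$$
*The matrices of $e_i$ and $e_{\theta i}$ agree at $v=1$. Hence, at $v=1$, the coefficients of $P_c$ in $f_iP_b$ and $e_{\theta i}P_b$ are $[E_ic:b]$ and $[F_ic:b]$.*

6. *For Hecke data, nilpotent $R_m$-modules are equivalent to finite-dimensional $H_m$-modules on which all eigenvalues of the $X_l$ lie in $I$. The equivalence commutes with $E_i$ and $F_i$.*

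Parts 3–5, read through part 6, contain [VV, Theorem 10.19(a)–(c)]. Parts 1, 2 and 6 are the results that its statement presupposes.

In [VV] the uniqueness in part 4 is worded for elements of $V$. The usual integrality condition from [EK1] must be understood there, since $\bigl(1+\frac{v}{1+v^2}\bigr)P_b$ is also $\sharp$-invariant and congruent to $P_b$.

## 3. The geometric step

Let $G$ be a connected complex reductive group and $Y$ a representation. For a smooth connected $G$-variety $\widetilde Y$ with a projective $G$-map $\pi$ to $Y$, put $\mathcal C(\widetilde Y)=\pi_*\Bbbk[\dim\widetilde Y]$ in the equivariant derived category. We use three standard facts.

**(G1)** The complex $\mathcal C(\widetilde Y)$ is Verdier self-dual and is a finite direct sum of shifts of simple perverse sheaves. For simple perverse sheaves, $\operatorname{gdim}\operatorname{Ext}^*_G(\mathcal I,\mathcal I')\in\delta_{\mathcal I,\mathcal I'}+v\mathbb N[[v]]$. See [BBD, BL].

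**(G2)** As a vector space, $\operatorname{Ext}^n_G(\mathcal C(\widetilde Y'),\mathcal C(\widetilde Y))$ is the equivariant Borel–Moore homology group
$$H^G_{\dim\widetilde Y+\dim\widetilde Y'-n}(\widetilde Y\times_Y\widetilde Y').$$
This is base change and duality; see [CG, §8.6] and [BL].

**(G3)** Cup products on $H^*_G(\widetilde Y)$ are induced by morphisms between shifts of these complexes. By adjunction, so are pull-back and push-forward along proper maps over $Y$. Push-forward from a vector subbundle is multiplication by the Euler class of the quotient. For a minimal parabolic $P\supset B$ with root $\beta$, push-forward followed by pull-back along $G/B\to G/P$ is $\pm\beta^{-1}(s_\beta-1)$. See [AF].

Fix $\nu$ and a word $\mathbf o\in\nu$. Let $U$ be a complex vector space with basis $y_{\pm1},\dots,y_{\pm m}$ and form $(y_k,y_l)=\delta_{k,-l}$. Let $U_i$ be the span of the $y_l$ with $o_l=i$.

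Let $G$ be the group of orthogonal maps preserving every $U_i$. It is a product of general linear groups, one for each pair $\{i,\theta i\}$. Its diagonal torus $\mathbb T$ acts on $y_l$ with weight $x_l$, and its Weyl group is the stabilizer $W_{\mathbf o}$. Put
$$Y=\bigoplus_{\{i,j\}}(U_i\wedge U_j)^{\oplus h_{i,\theta j}}\ \oplus\ \bigoplus_iU_i^{\oplus\lambda_i}.$$
Here $U_i\wedge U_j\subset\Lambda^2U$, and the pairs are unordered, with $i=j$ allowed. The roots of $G$ are the $\alpha\in\Phi$ with $n_{\mathbf o}(\alpha)=-1$. The weights of $Y$ are the remaining $\alpha\in\Phi$, with multiplicities $n_{\mathbf o}(\alpha)$.

For $w\in W$, let $B_w\supset\mathbb T$ be the Borel subgroup whose roots lie in $w\Phi^+$. Let $Y_w$ be the sum of the weight spaces with weights in $w\Phi^+$. Put $\widetilde Y_w=G\times_{B_w}Y_w$, which is smooth and projective over $Y$.

A lift of $u\in W_{\mathbf o}$ to $G$ identifies $\widetilde Y_w$ with $\widetilde Y_{uw}$ over $Y$, and induces $u$ on $H^*_{\mathbb T}(\mathrm{pt})=S$. We may therefore write $\widetilde Y_{\mathbf i}$ for $\widetilde Y_w$, where $\mathbf i=w^{-1}\mathbf o$, and identify
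$$S1_{\mathbf i}\xrightarrow{\ \sim\ }H_G^*(\widetilde Y_w)=S,\qquad a1_{\mathbf i}\mapsto w(a).\tag{3}$$
Put $\mathcal C_{\mathbf i}=\mathcal C(\widetilde Y_{\mathbf i})$, $\mathcal C=\bigoplus_{\mathbf i\in\nu}\mathcal C_{\mathbf i}$ and $\mathcal E=\operatorname{Ext}_G^*(\mathcal C,\mathcal C)$.

**Proposition 1.** *There is a graded algebra isomorphism $\mathcal E\cong R_\nu$ taking the projector onto $\mathcal C_{\mathbf i}$ to $1_{\mathbf i}$. The $\sigma_w$ form a basis of $R_\nu$ as a left $\mathrm{Pol}$-module.*

*Proof.* By (3), $\mathcal E$ acts on $H_G^*(Y,\mathcal C)=\mathrm{Pol}$. The two gradings on this space agree up to an overall shift, because
$$\dim\widetilde Y_{\mathbf i}=\sum_{\alpha\in\Phi^+}n_{\mathbf i}(\alpha)+2\dim G/B_w .$$

*The image of $\mathcal E$ contains $R_\nu$.* Cup products give $\mathrm{Pol}$. Take $\mathbf i=w^{-1}\mathbf o$, $s=s_k$ and $\beta=w\alpha_k$. The sets $w\Phi^+$ and $ws\Phi^+$ differ only in $\pm\beta$.

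If $s\mathbf i\ne\mathbf i$, then $B_w=B_{ws}$. Pull back from $\widetilde Y_{ws}$ to $G\times_{B_w}(Y_w\cap Y_{ws})$, and push forward to $\widetilde Y_w$. This multiplies by $\pm\beta^{n_{\mathbf o}(\beta)}$. Under (3) it is $\pm1_{\mathbf i}\sigma_k$.

If $s\mathbf i=\mathbf i$, then $Y_w=Y_{ws}$. This subspace is stable under the minimal parabolic $P$ generated by $B_w$ and $B_{ws}$. Push forward and pull back along $\widetilde Y_w\to G\times_PY_w$. Under (3) this is again $\pm1_{\mathbf i}\sigma_k$.

*An upper bound for $\mathcal E$.* Keep $\mathbf i=w^{-1}\mathbf o$, and let $\mathbf j\in\nu$. The Bruhat decomposition of pairs of Borel subgroups stratifies $\widetilde Y_{\mathbf i}\times_Y\widetilde Y_{\mathbf j}$ by
$$Z_z=G\times_{B_w\cap B_{wz}}(Y_w\cap Y_{wz}),\qquad z\in W,\quad z\mathbf j=\mathbf i.$$
Each $Z_z$ is smooth, and $H^*_G(Z_z)=S$. Counting weights and roots, and using (1),
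$$\dim\widetilde Y_{\mathbf i}+\dim\widetilde Y_{\mathbf j}-2\dim Z_z=\sum_{\beta\in w\Phi^+\triangle\,wz\Phi^+}n_{\mathbf o}(\beta)=\deg(1_{\mathbf i}\sigma_z).$$
By (G2), Poincaré duality on the strata and the long exact sequences in homology, we get the first of the coefficientwise inequalities
$$\operatorname{gdim}\mathcal E\le\sum_{\mathbf i,z}\frac{v^{\deg(1_{\mathbf i}\sigma_z)}}{(1-v^2)^m}\le\operatorname{gdim}R_\nu\le\operatorname{gdim}(\text{image of }\mathcal E)\le\operatorname{gdim}\mathcal E .$$
The second follows from the independence of the $\sigma_z$, and the third was proved above. All are therefore equalities, which proves both assertions. ∎

**Corollary 2.** *Each $b\in\mathcal B$ has a graded lift $L_b$, with projective cover $P_b$, such that the $P_b$ form an $\mathcal A$-basis of $K$ and*
$$\operatorname{gdim}\operatorname{Hom}(P_b,P_c)\in\delta_{bc}+v\mathbb N[[v]].\tag{4}$$
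*There is a permutation $b\mapsto b^*$ of $\mathcal B$ such that the antilinear map $P_b\mapsto P_{b^*}$ fixes every $P_{\mathbf i}$.*

*Proof.* We argue as in [CG, §8.6]. By (G1), $\mathcal C=\bigoplus_bL_b\otimes\mathcal I_b$, with distinct simple perverse sheaves $\mathcal I_b$ and nonzero finite-dimensional graded spaces $L_b$. Hence
$$R_\nu=\bigoplus_b\operatorname{End}_\Bbbk(L_b)\oplus J,\qquad J=\bigoplus_{b,c}\operatorname{Hom}_\Bbbk(L_c,L_b)\otimes\operatorname{Ext}_G^{>0}(\mathcal I_c,\mathcal I_b).$$
Here $J$ is an ideal, and the lowest degree of $J^N$ tends to infinity with $N$. By Proposition 1, all elements of sufficiently large degree kill a given nilpotent module. So $J$ kills every simple nilpotent module, and these modules are exactly the $L_b$.

The modules $P_b=\operatorname{Ext}^*_G(\mathcal I_b,\mathcal C)$ are, up to shift, the indecomposable summands of $R_\nu$, and $P_b/JP_b=L_b$. We have $\operatorname{Hom}(P_b,P_c)=\operatorname{Ext}_G^*(\mathcal I_c,\mathcal I_b)$, which gives (4).

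Finally, $P_{\mathbf i}=\operatorname{Ext}^*_G(\mathcal C_{\mathbf i},\mathcal C)$. Verdier duality fixes $\mathcal C_{\mathbf i}$, reverses shifts and permutes the $\mathcal I_b$. ∎

We use these lifts from now on. The rest of the proof is algebra.

## 4. Words and strings

### 4.1. Deleting a letter

For $\mathbf j\in I^m$ and $l\in\{\pm1,\dots,\pm m\}$, let $\mathbf j\setminus l$ be $\mathbf j$ with its $|l|$-th letter deleted. The shortest representatives of $W_{m-1}\backslash W_m$ are
$$w_l=s_{m-1}\cdots s_l,\qquad w_{-l}=s_{m-1}\cdots s_1s_0s_1\cdots s_{l-1}\qquad(1\le l\le m),$$
with $w_m=1$. For either sign of $l$, the word $w_l\mathbf j$ is $\mathbf j\setminus l$ followed by $j_l$. Put $d(\mathbf j,l)=\deg(\sigma_{w_l}1_{\mathbf j})$.

Apply Proposition 1 with reduced words adapted to these cosets. As a left $R_{m-1}[x_m]$-module,
$$1_{*i}R_m1_{\mathbf j}\cong\bigoplus_{l:\ j_l=i}v^{d(\mathbf j,l)}P_{\mathbf j\setminus l}[x_m].$$
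This decomposition and its image under $\omega$ give
$$e_iP_{\mathbf j}\cong\bigoplus_{l:\ j_l=i}v^{d(\mathbf j,l)}P_{\mathbf j\setminus l},\qquad 1_{\mathbf j}F_iM\cong\bigoplus_{l:\ j_l=i}v^{d(\mathbf j,l)}1_{\mathbf j\setminus l}M.\tag{5}$$
Also $f_iP_{\mathbf j}=P_{\mathbf ji}$. Thus $e_i$ and $f_i$ act on $K$. The functor $F_i$ is exact and preserves finite-dimensionality. It preserves nilpotence because the simple nilpotent modules are graded.

### 4.2. Strings

Fix $i$ and drop it from the notation for functors and operators. Put $\varepsilon(b)=\max\{n:E^nL_b\ne0\}$.

The algebra $\mathrm{NH}_n$ is a matrix algebra of size $n!$ over the symmetric polynomials. It is free over $\Bbbk[x_1,\dots,x_n]$ on the Demazure operators $\partial_w$, of degrees $-2\ell(w)$ [KL, §2.2]. Consequently its only simple nilpotent module is
$$\Omega_n=\mathrm{NH}_n\Big/\sum_l\mathrm{NH}_nx_l,\qquad \operatorname{gdim}\Omega_n=v^{-n(n-1)/2}[n]!.$$
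In the next lemma we ignore gradings.

**Lemma 3.** *If $\varepsilon(a)=0$, then $F^nL_a$ has a simple top $a_n$, with $\varepsilon(a_n)=n$ and $E^nL_{a_n}\cong L_a\otimes\Omega_n$. Every $b\in\mathcal B$ equals $a_n$ for a unique such pair $(a,n)$. Moreover $\tilde Fa_n=a_{n+1}$ and $\tilde Ea_n=a_{n-1}$, where $a_{-1}=0$.*

*Proof.* Suppose $n\ge1$ and $E^nM=0$. Apply (5) to a word ending in $i^n$. Deleting a letter outside the last $n$ positions contributes zero. In the last $n$ positions only positive $l$ occur, since $\theta i\ne i$. Thus
$$\dim E^nFM=n\dim E^{n-1}M.$$
By induction on $n$, the module $N=F^nL_a$ satisfies $E^{n+1}N=0$ and $\dim E^nN=n!\dim L_a$.

The natural image of $L_a$ in $E^nN$ generates $N$ and is killed by the last $n$ variables. It therefore gives a nonzero map $L_a\otimes\Omega_n\to E^nN$ of $R\otimes\mathrm{NH}_n$-modules. The source is simple and the dimensions agree, so this map is an isomorphism.

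It follows that $E^n$ kills every proper submodule of $N$, and hence their sum. So $N$ has a simple top with the stated properties.

Conversely, let $\varepsilon(b)=n$. The joint kernel of the last $n$ variables on $E^nL_b$ is nonzero, so it contains a simple submodule $L_a$. Then $\varepsilon(a)=0$, and adjunction gives a surjection $F^nL_a\to L_b$. Uniqueness follows from $E^nL_{a_n}\cong L_a\otimes\Omega_n$.

The module $FL_{a_n}$ is a nonzero quotient of $F^{n+1}L_a$, so its top is $a_{n+1}$.

For the socle, consider $z_m=\sum_{\mathbf j}\sum_{l:\,j_l=i}x_l1_{\mathbf j}$. It is $W$-invariant, hence central, so it kills every simple nilpotent module. On $EL_b$ we have $0=z_m=z_{m-1}+x_m$. Thus $x_m$ kills the socle of $EL_b$, and adjunction gives
$$\operatorname{Hom}(L_c,EL_b)=\operatorname{Hom}(FL_c,L_b).$$
This space has dimension one if $b=\tilde Fc$, and is zero otherwise. ∎

### 4.3. Unitriangularity

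Let $V^{\ge n}$ be the span of the $P_b$ with $\varepsilon(b)\ge n$, and put $V^{>n}=V^{\ge n+1}$.

**Proposition 4.**

- (a) *We have $f^nV=V^{\ge n}$.*
- (b) *The $\mathcal A$-span of the vectors $f_{i_1}^{(n_1)}\cdots f_{i_r}^{(n_r)}\phi$ is $K$. In particular the $P_{\mathbf j}$ span $V$.*
- (c) *We have $P_b^\sharp=P_b$ for all $b$, and $f^{(n)}P_a\in P_{a_n}+V^{>n}$ whenever $\varepsilon(a)=0$.*

*Proof.* The adjunction $\operatorname{Hom}(fP,M)=\operatorname{Hom}(P,EM)$ gives
$$f^nP_b=\sum_c\overline{[E^nL_c:L_b]_v}\;P_c .$$
Two graded lifts of a simple finite-dimensional module differ by a shift, because the Hom space between them is one-dimensional and graded. So every composition factor of $E^nL_c$ over $R\otimes\mathrm{NH}_n$ is a shift of some $L_{b'}\otimes\Omega_n$. Hence $[n]!$ divides all the coefficients above, and $f^{(n)}K\subset K$. For $\varepsilon(a)=0$, Lemma 3 gives an integer $r=r(a,n)$ with
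$$f^{(n)}P_a\in v^rP_{a_n}+\sum_{\varepsilon(c)>n}\mathcal AP_c.\tag{6}$$

Each $V_\nu$ is finite-dimensional. By (6), the vectors $f^{(k)}P_a$ with $\varepsilon(a)=0$ and $k\ge n$ therefore form a basis of $V^{\ge n}$. Applying $f^n$ to this basis of $V^{\ge0}=V$ proves (a).

Descending induction on $\varepsilon(b)$ in (6) shows that $P_b\in\sum_{k\ge1}f^{(k)}K$ whenever $\varepsilon(b)>0$. If $m>0$, every simple $R_m$-module has $\varepsilon(b)>0$ for some choice of $i$. Induction on $m$ proves (b).

The involution $\sharp$ fixes every $P_{\mathbf j}$. By (b), it commutes with $f$ and agrees with the antilinear map of Corollary 2. So $P_b^\sharp=P_{b^*}$, and $\sharp$ preserves $V^{>n}$ by (a).

Now let $b=a_n$ with $n>0$. By induction on $m$, we may assume $P_a^\sharp=P_a$. Applying $\sharp$ to (6) gives
$$v^{-r}P_{b^*}\equiv v^rP_b\pmod{V^{>n}}.$$
Hence $b^*=b$ and $r=0$, which proves (c). ∎

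## 5. Proof of parts 1–5

For $P$ graded projective and $M$ finitely generated graded, put $\langle P,M\rangle=\operatorname{gdim}\operatorname{Hom}(P^\sharp,M)$. This is $\mathcal A$-linear in $P$. We have $\langle P_{\mathbf j},M\rangle=\operatorname{gdim}1_{\mathbf j}M$. For finite-dimensional $M$, we also have $\langle P_b,M\rangle=[M:L_b]_v$.

By Proposition 4(b), an identity that is linear in $P$ can be checked on the $P_{\mathbf j}$.

**Part 1.** The two evaluations above give
$$P_{\mathbf j}=\sum_b\operatorname{gdim}(1_{\mathbf j}L_b)\,P_b.\tag{7}$$
Applying $\sharp$ shows that these coefficients are bar-invariant. Thus $\langle P,L_b^\flat\rangle=\langle P,L_b\rangle$ for $P=P_{\mathbf j}$, and hence for all $P$. So $L_b^\flat\cong L_b$, and no other shift of $L_b$ is self-dual. The remaining assertions were proved in Corollary 2, Lemma 3 and Proposition 4.

**Part 5.** We have
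$$\langle f_iP,M\rangle=\langle P,E_iM\rangle,\qquad\langle e_iP,M\rangle=\langle P,F_iM\rangle .$$
Indeed, for $P=P_{\mathbf j}$ the first identity is immediate and the second is (5). Taking $P=P_b$ and $M=L_c$ gives the two formulas.

Replacing $l$ by $-l$ in (5) shows that $e_iP_{\mathbf j}=e_{\theta i}P_{\mathbf j}$ at $v=1$. By Proposition 4(b), the $P_{\mathbf j}$ span $\mathbb Q\otimes(K/(v-1)K)$. So $e_i=e_{\theta i}$ at $v=1$.

**Part 2.** The conjugation relations in (2) are immediate. For the last relation, apply (5) to the word $\mathbf jj$, where $\mathbf j\in I^m$. The degrees of the generators give
$$d(\mathbf jj,l)=d(\mathbf j,l)-j_l\cdot j\quad(|l|\le m),\qquad d(\mathbf jj,m+1)=0,$$
$$d(\mathbf jj,-m-1)=\lambda_j+\lambda_{\theta j}-\sum_{k=1}^m(j+\theta j)\cdot j_k.$$
These three cases yield $v^{-i\cdot j}f_je_iP_{\mathbf j}$, $\delta_{ij}P_{\mathbf j}$ and $\delta_{\theta i,j}t_iP_{\mathbf j}$. So (2) holds on $V$.

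Define a bilinear form on $V$ by making the $V_\nu$ mutually orthogonal and setting
$$(P,P')=(1-v^2)^m\langle P,P'\rangle$$
for projective $R_m$-modules. Its values on words are $(P_{\mathbf i},P_{\mathbf j})=(1-v^2)^m\operatorname{gdim}1_{\mathbf i}R1_{\mathbf j}$. They are Laurent polynomials by Proposition 1, and are symmetric because of $\omega$. So the form is symmetric and $\mathbb Q(v)$-valued.

Since $x_m$ acts injectively on $1_{\mathbf ii}R1_{\mathbf j}$ with cokernel $1_{\mathbf i}e_iP_{\mathbf j}$, we have $(f_iP_{\mathbf i},P_{\mathbf j})=(P_{\mathbf i},e_iP_{\mathbf j})$. Thus $e_i$ and $f_i$ are adjoint. By (4),
$$(P_b,P_c)\in\delta_{bc}+v\mathcal A_0,\tag{8}$$
so the form is nondegenerate.

Both $V$ and $V_\theta$ are spanned by the monomials $f_{j_m}\cdots f_{j_1}\phi$. In both spaces, the inner products of monomials are determined by adjointness, (2) and the conditions on $\phi$. Both forms are nondegenerate, so the monomials satisfy the same linear relations. This gives an isomorphism $V\cong V_\theta$, which intertwines all the operators by (2). The remaining assertions were proved with Proposition 4.

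**Parts 3 and 4.** Put $\mathscr L'=\bigoplus_b\mathcal A_0P_b$.

**Proposition 5.** *For each $i$ there is an $\mathcal A_0$-basis $\{\Delta_b\}$ of $\mathscr L'$ such that, with $\Delta_0=0$,*
$$\Delta_b\equiv P_b\pmod{v\mathscr L'},\qquad\tilde f_i\Delta_b=\Delta_{\tilde F_ib},\qquad\tilde e_i\Delta_b=\Delta_{\tilde E_ib}.$$

*Proof.* Let $P_b\in V_\nu$ and $n=\varepsilon(b)$. By (8), the Gram matrix of the $P_c\in V_\nu$ with $\varepsilon(c)>n$ is the identity modulo $v$. It is therefore invertible over $\mathcal A_0$. Hence there is a unique vector
$$\Delta_b\in P_b+V^{>n}\quad\text{with}\quad\Delta_b\perp V^{>n},$$
and it lies in $V_\nu$. Since $(P_b,P_c)\in v\mathcal A_0$ for these $c$, we have $\Delta_b\equiv P_b$ modulo $v\mathscr L'$. So the $\Delta_b$ form a basis of $\mathscr L'$.

Suppose $\varepsilon(a)=0$. Then $\Delta_a$ is orthogonal to $V^{>0}=fV$, so $e\Delta_a=0$. The relation $ef=v^{-2}fe+1$ now gives $e^{n+1}f^{(n)}\Delta_a=0$. Equivalently,
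$$f^{(n)}\Delta_a\perp f^{n+1}V=V^{>n}.$$
On the other hand, Proposition 4 gives
$$f^{(n)}\Delta_a\in f^{(n)}P_a+f^{n+1}V=P_{a_n}+V^{>n}.$$
These two properties characterize $\Delta_{a_n}$. Thus $\Delta_{a_n}=f^{(n)}\Delta_a$ with $e\Delta_a=0$. The formulas follow from the definition of the Kashiwara operators and Lemma 3. ∎

Proposition 5 proves the stability and the congruences in part 3 with $\mathscr L'$ in place of $\mathscr L$. In particular $\mathscr L\subset\mathscr L'$.

By Lemma 3 and induction on $m$, every $b$ is obtained from the trivial $R_0$-module by a sequence of operators $\tilde F_i$. So, modulo $v\mathscr L'$, the vectors $\tilde f_{i_1}\cdots\tilde f_{i_r}\phi$ give exactly the classes of the $P_b$. Each of these vectors lies in a single $V_\nu$. Nakayama's lemma in each $V_\nu$ gives $\mathscr L=\mathscr L'$. This proves part 3 and the bijection in part 4.

Finally, a Laurent polynomial regular at both $0$ and $\infty$ is constant. Hence
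$$\mathscr L\cap\mathscr L^\sharp\cap(\mathbb Q\otimes K)=\bigoplus_b\mathbb QP_b .$$
This space maps isomorphically onto $\mathscr L/v\mathscr L$. That proves the uniqueness in part 4, and is also the balancedness conjectured in [EK1]. ∎

## 6. Proof of part 6

Fix an orbit $\nu$ and put $\widehat{\mathrm{Pol}}=\bigoplus_{\mathbf i\in\nu}\Bbbk[[x_1,\dots,x_m]]1_{\mathbf i}$. The $W$-equivariant map
$$X_l\mapsto\sum_{\mathbf i}i_l^{-1}\exp(x_l)1_{\mathbf i}\tag{9}$$
identifies this ring with the completion of $\Bbbk[X^{\pm1}]$ along the orbit $\{(i_1^{-1},\dots,i_m^{-1}):\mathbf i\in\nu\}$.

Let $(A,O)$ be either $(R_\nu,\mathrm{Pol})$ or $(H_m,\Bbbk[X^{\pm1}])$. In both cases, $\widehat{\mathrm{Pol}}$ is the completion of $O$ along one $W$-orbit of closed points. That orbit corresponds to a maximal ideal $\mathfrak m$ of $O^W$, which is central in $A$.

The algebra $A$ is finite over $O^W$. Its $\mathfrak m$-adic completion $\widehat A$ therefore has the $\widehat{\mathrm{Pol}}$-basis $\{\sigma_w\}$ or $\{T_w\}$. Both bases are triangular with respect to $W$. So both completions embed in $\operatorname{Frac}(\widehat{\mathrm{Pol}})\rtimes W$. Their images are generated by $\widehat{\mathrm{Pol}}$ and the $\sigma_k$, respectively the $T_k$.

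On the component $1_{\mathbf i}$, up to units, (9) gives the following.

- For $k>0$, the numerator of $\gamma_k$ is $\alpha_k$ if $i_k=p^2i_{k+1}$, and is $1$ otherwise.
- For $k>0$, its denominator is $\alpha_k$ if $i_k=i_{k+1}$, and is $1$ otherwise.
- The numerator of $\gamma_0$ is $\alpha_0^{\lambda_{\theta i_1}}$. Its denominator is $1$, since $i_1\ne\pm1$.

Thus $\gamma_k=u_kc_{\alpha_k}$ for a unit $u_k\in\widehat{\mathrm{Pol}}$. With $p_0=q_0$ and $p_k=p$ for $k>0$, we obtain
$$T_k-u_k\sigma_k=p_k-\sum_{s_k\mathbf i\ne\mathbf i}\gamma_k1_{\mathbf i}\ \in\ \widehat{\mathrm{Pol}}.\tag{10}$$
The two completions therefore coincide.

Finite-dimensional $\widehat A$-modules are the finite-dimensional $A$-modules killed by a power of $\mathfrak m$. Summing over $\nu$ gives the required equivalence.

Formulas (9) and (10) do not depend on $m$. So the equivalence commutes with $E_i$. It also matches the kernel of $X_m-i^{-1}$ with the kernel of $x_m$ on $E_iM$. On each side, $F_i$ is left adjoint to this kernel functor, so the equivalence commutes with $F_i$. This completes the proof of the theorem. ∎

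By (7) and Proposition 4(b) at $v=1$, the numbers $\dim1_{\mathbf j}L_b$ determine $b$. Hence every equivalence that matches generalized weight spaces, including that of [VV], labels the simple Hecke modules in the same way.

## Appendix. Generators and relations

The proof above uses no presentation. We check here that our algebra is the one defined in [VV, §5.1], where $x_l$ is written $\varkappa_l$ and $\sigma_0$ is written $\pi_1$. In our notation, that algebra is generated by $\mathrm{Pol}$ and the $\sigma_k$, with the following relations.

- For $a\in\mathrm{Pol}$, we have $\sigma_ka-s_k(a)\sigma_k=\sum_{s_k\mathbf i=\mathbf i}\alpha_k^{-1}(s_k(a)-a)1_{\mathbf i}$.
- The element $\sigma_k^21_{\mathbf i}$ is zero if $s_k\mathbf i=\mathbf i$, and is $c_{\alpha_k}c_{-\alpha_k}1_{\mathbf i}$ otherwise.
- The type B braid relations hold on $1_{\mathbf i}$, with two exceptions:
$$(\sigma_{k+1}\sigma_k\sigma_{k+1}-\sigma_k\sigma_{k+1}\sigma_k)1_{\mathbf i}=\frac{\sigma_k^2-\sigma_{k+1}^2}{x_k-x_{k+2}}1_{\mathbf i}\qquad(k>0,\ i_k=i_{k+2}\ne i_{k+1}),$$
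$$\bigl((\sigma_1\sigma_0)^2-(\sigma_0\sigma_1)^2\bigr)1_{\mathbf i}=\frac{\sigma_1\sigma_0^2-\sigma_0^2\sigma_1}{x_1+x_2}1_{\mathbf i}\qquad(i_2=\theta i_1).$$

After substituting the values of the squares, the two right sides lie in $\mathrm{Pol}$ and $\mathrm{Pol}\,\sigma_1$.

For our operators, the first two relations and the commutation of distant generators are immediate. The $\tau_k$ satisfy the braid relations exactly. Indeed, each side is the product of the $c_\alpha$ over the positive roots of the rank-two subsystem, times its longest element.

To pass to the $\sigma_k$, count the positive roots of this subsystem whose reflections fix $\mathbf i$.

- If there are none, the $\sigma$'s act as the $\tau$'s.
- If there are several, we are in type $A_2$ with three equal letters. The relation is then the braid relation for Demazure operators.
- If there is exactly one, each side has one extra term, in which a factor $\tau_k$ is replaced by $-\alpha_k^{-1}$. If the root is simple, this factor is first on one side and last on the other, and the two terms agree. Otherwise, moving $\alpha_k^{-1}$ to the left gives the displayed exceptions.

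So the presented algebra surjects onto $R_\nu$. By induction on the length of a product, its relations express every element as a $\mathrm{Pol}$-combination of the $\sigma_w$. These are independent in $R_\nu$, so the surjection is an isomorphism.

## References

- **[AF]** D. Anderson, W. Fulton, *Equivariant Cohomology in Algebraic Geometry*, Cambridge University Press, 2024.
- **[AP]** A. Appel, T. Przeździecki, *Generalized Schur–Weyl dualities for quantum affine symmetric pairs and orientifold KLR algebras*, arXiv:2204.04123.
- **[BBD]** A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- **[BL]** J. Bernstein, V. Lunts, *Equivariant Sheaves and Functors*, Lecture Notes in Math. 1578, 1994.
- **[CG]** N. Chriss, V. Ginzburg, *Representation Theory and Complex Geometry*, Birkhäuser, 1997.
- **[E]** N. Enomoto, *A quiver construction of symmetric crystals*, arXiv:0806.3615.
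- **[EK1]** N. Enomoto, M. Kashiwara, *Symmetric crystals and affine Hecke algebras of type B*, Proc. Japan Acad. Ser. A 82 (2006), 131–136.
- **[EK2]** N. Enomoto, M. Kashiwara, *Symmetric crystals for $\mathfrak{gl}_\infty$*, Publ. RIMS 44 (2008), 837–891.
- **[GV]** I. Grojnowski, M. Vazirani, *Strong multiplicity one theorems for affine Hecke algebras of type A*, Transform. Groups 6 (2001).
- **[KKKS]** B. H. Kahng, S.-J. Kang, M. Kashiwara, U. R. Suh, *Dual perfect bases and dual perfect graphs*, arXiv:1405.1820.
- **[KL]** M. Khovanov, A. Lauda, *A diagrammatic approach to categorification of quantum groups I*, Represent. Theory 13 (2009).
- **[L1]** G. Lusztig, *Affine Hecke algebras and their graded version*, J. Amer. Math. Soc. 2 (1989).
- **[L2]** G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- **[M]** V. Miemietz, *On representations of affine Hecke algebras of type B*, Algebr. Represent. Theory 11 (2008).
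- **[MS]** V. Miemietz, C. Stroppel, *Affine quiver Schur algebras and $p$-adic $GL_n$*, arXiv:1601.07323.
- **[P]** T. Przeździecki, *Representations of orientifold Khovanov–Lauda–Rouquier algebras and the Enomoto–Kashiwara algebra*, arXiv:2110.01473.
- **[PW]** L. Poulain d'Andecy, R. Walker, *Affine Hecke algebras and generalisations of quiver Hecke algebras for type B*, arXiv:1712.05592.
- **[R]** R. Rouquier, *Quiver Hecke algebras and 2-Lie algebras*, arXiv:1112.3619.
- **[S]** J. Sauter, *Generalized quiver Hecke algebras*, arXiv:1306.3892.
- **[VV]** M. Varagnolo, E. Vasserot, *Canonical bases and affine Hecke algebras of type B*, Invent. Math. 183 (2011); arXiv:0911.5209.
- **[W]** B. Webster, *Canonical bases and higher representation theory*, arXiv:1209.0051.
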